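\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\done}{\hfill$\Box$\medskip}
\title{\bf Exact tail matching for multiple permanent-wave trains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}

Tail matching of widely separated permanent waves is carried to all orders and is proved to converge. In an analytic system with hyperbolic end states, the trains of any length are exactly the zeros of a geometrically convergent series of exponential polynomials in the spacings. Its first-order term is Yang's criterion, and no non-resonance or non-degeneracy condition is needed. For real eigenvalues and non-degenerate waves, the number of isolated equally spaced trains is bounded uniformly in parameters. For coupled nonlinear Schr\"odinger equations with nearly equal frequencies, where the first-order criterion fails, the trains of single-hump vector solitons are classified.

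\section{Introduction}

Solitary waves and kinks are homoclinic and heteroclinic orbits of an ordinary differential equation. A basic question is when several of them can be joined, at large distances, into one solution. Yang \cite{yang} proposed a simple answer: at each wave, the tails of the two neighbors must balance when they are paired with the localized solution of the adjoint equation. His derivation is formal and neglects the nonlinear interaction of the tails. Its rigorous counterpart is Lin's method \cite{lin}, with the estimates of Sandstede \cite{sandstede}; see the survey \cite{hs}. That method gives the same leading term together with a remainder. The usual general bound for the remainder is $O(e^{-3\alpha\Delta/2})$, where $\Delta$ is the smallest spacing and $\alpha$ is below the smallest decay rate. Kellner \cite{kellner} obtained second-order terms for a class of symmetric homoclinic cycles. Such results give no answer when the computed terms cancel or are smaller than the remainder. This happens in Yang's own application to coupled nonlinear Schr\"odinger equations, where he noticed that his criterion excludes a train which had been found numerically. Expansions to all orders are known for the passage near a saddle, for instance in two and three dimensions \cite{roussarie,bn}. These Dulac series are asymptotic, and they can diverge even in the plane \cite{trifonov,mirabi}.

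In this paper we replace the asymptotic criterion by an exact one. Theorem 1 expands the matching conditions of an analytic system in a \emph{convergent} series. The $m$-th term is a finite exponential polynomial in the $2m$ nearest spacings, and it is bounded by $C(Ce^{-\alpha\Delta})^m$. The constants are uniform in the number of waves and in parameters. Resonances, small divisors, Jordan blocks and degenerate waves are all allowed. To our knowledge, no expansion of this kind has been given before. The proof uses Lin's jumps, Shilnikov's boundary value problem \cite{shilnikov}, and a partial normal form of the type studied in \cite{bdm,bv}. The new point is that, in these coordinates, the Taylor series of the passage map in its boundary data is also a series in exponentially small quantities, with almost no loss in the exponents.

We draw two consequences which a computation to fixed order, or to first order, respectively, cannot give. Theorem 2 bounds the number of isolated equally spaced trains, uniformly in an analytic family with real eigenvalues, however many terms cancel. For periodic orbits near a planar saddle loop this is a theorem of Roussarie \cite{roussarie}, and much more is now available in the plane \cite{mourtada,openai}. In higher dimensions, the results known to us assume genericity or finite codimension \cite{rr,gr,kaloshin}. Theorem 3 resolves the discrepancy noticed by Yang. It determines the signs and spacings of the trains in question, and proves their uniqueness, for every number of pulses.

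\section{Exact construction of permanent-wave trains}

Let the permanent waves be governed by
\begin{equation}\label{ode}
d\Phi/dx=G(\Phi,\mu),\qquad \Phi\in\mathbb R^n,
\end{equation}
where $\mu$ is a small vector of parameters. A complex system is split into real and imaginary parts. We first treat arbitrary trains, and then count the equally spaced ones.

\subsection{General permanent-wave trains}

Our assumptions are the following.
\begin{enumerate}
\item[H1.] $G$ is real-analytic.
\item[H2.] At $\mu=0$ we are given finitely many non-constant solutions, called waves. Each tends to hyperbolic equilibria as $x\to\pm\infty$.
\end{enumerate}

Remark: H1 is stronger than the smoothness needed in Lin's method. On the other hand, we do not assume, as \cite{yang} does, that the tails are linear, that the end states have equal indices, or that the linearized and adjoint equations have only one localized solution.

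\medskip
We now fix the notation. Each of these equilibria $b$ continues to an equilibrium $b(\mu)$. Its \emph{rates} are the eigenvalues of $\nabla G(b(\mu),\mu)$, with the sign of the stable ones reversed. Let $\rho>0$ be the smallest real part of all the rates at $\mu=0$.

A \emph{chain} is a finite or infinite sequence $\Phi^{(k)}$ of the given waves such that $\Phi^{(k)}(\infty)=\Phi^{(k+1)}(-\infty)$. We denote this equilibrium by $b_k$ and put $A_k=\nabla G(b_k,0)$. Let $\mathcal E_k^\pm$ be the space of values at $x=0$ of the solutions of $v'=\nabla G(\Phi^{(k)},0)v$ which are bounded as $x\to\pm\infty$, and let
\[
\mathcal K_k=\mathcal E_k^+\cap\mathcal E_k^-,\qquad
\mathcal Z_k=(\mathcal E_k^++\mathcal E_k^-)^\perp .
\]
Then $\mathcal Z_k$ consists of the values $\Psi(0)$ of the bounded solutions of the adjoint equation
\begin{equation}\label{adjoint}
-\Psi'=\nabla G(\Phi^{(k)},0)^T\Psi .
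\end{equation}
The wave is \emph{non-degenerate} if $\mathcal K_k$ is spanned by $\Phi^{(k)}_x(0)$.

A \emph{train} with tolerance $\eta$ is a solution $\Phi$ of (\ref{ode}) with increasing positions $x_k$ such that $|\Phi(x)-\Phi^{(k)}(x-x_k)|<\eta$ whenever $x_k$ is the position nearest to $x$. Translates are identified. The positions are normalized by requiring $\Phi(x_k)-\Phi^{(k)}(0)$ to be orthogonal to $\Phi^{(k)}_x(0)$. The orthogonal projection of this difference onto $\mathcal K_k$ is the \emph{internal parameter} $\theta_k$. It ranges over the complement of $\Phi^{(k)}_x(0)$ in $\mathcal K_k$, and so it is absent for a non-degenerate wave. The spacings are $\Delta_k=x_{k+1}-x_k$, and $\Delta_*=\inf_k\re\Delta_k$.

\begin{theorem}
Assume H1 and H2, and let $0<\alpha<\rho$. There are positive constants $\eta,\mu_0,\Delta_0,C$, independent of the chain and with $Ce^{-\alpha\Delta_0}\le\frac12$, such that the following holds. Every chain has matching functions $M_k(\Delta,\theta,\mu)\in\mathcal Z_k$, defined for $\Delta_j\ge\Delta_0$ and $|\theta_j|,|\mu|\le\mu_0$, with these properties.
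\begin{enumerate}
\item[(i)] A train with the data $(\Delta,\theta,\mu)$ exists if and only if $M_k=0$ for all $k$. It is then unique.

\item[(ii)] The matching functions are given by the convergent series
\begin{equation}\label{series}
M_k=\sum_{m=0}^\infty M_k^{[m]},\qquad
|M_k^{[m]}|\le C\,(Ce^{-\alpha\Delta_*})^m .
\end{equation}
The term $M_k^{[m]}$ is entire in the spacings and holomorphic in $(\theta,\mu)$. For fixed $(\theta,\mu)$ it is a finite linear combination of products
\begin{equation}\label{products}
\prod_{j=k-m}^{k+m-1}\Delta_j^{\,l_j}e^{-\nu_j\Delta_j}.
\end{equation}
Here $\nu_j$ is a sum of rates of $b_j$, at most $4m$ rates occur altogether, and $\sum l_j\le4nm$.

\item[(iii)] At $\theta=0$, $\mu=0$ we have $M_k^{[0]}=0$, and for every bounded solution $\Psi$ of (\ref{adjoint}),
\begin{equation}\label{first}
\langle\Psi(0),M_k^{[1]}\rangle=
\langle d_+,e^{-A_k\Delta_k}c_-^{(k+1)}\rangle
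-\langle d_-,e^{A_{k-1}\Delta_{k-1}}c_+^{(k-1)}\rangle .
\end{equation}
A term is omitted if the neighbor is missing. The vectors $c_\pm^{(j)}$ and $d_\pm$ are tail coefficients: as $x\to\pm\infty$, with $b$ the end state and $A$ its Jacobian,
\begin{equation}\label{tails}
\Phi^{(j)}=b+e^{Ax}c_\pm^{(j)}+O(e^{-2\alpha|x|}),\qquad
\Psi=e^{-A^Tx}d_\pm+O(e^{-2\alpha|x|}).
\end{equation}

\item[(iv)] The bound in (\ref{series}) also holds for complex data with $\re\Delta_j\ge\Delta_0$ in two cases:
\begin{enumerate}
\item[(a)] $|\im\Delta_j|\le1$ for all $j$, and $|\mu|\le\mu_0$;
\item[(b)] all rates are real at $\mu=0$, and $|\im\Delta_j|\le(\re\Delta_j)^2$, $|\mu|\le\mu_0|\Delta_j|^{-n}$ for all $j$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Remark: When the $A_k$ are diagonalizable, setting (\ref{first}) to zero gives the conditions in Theorems 1 and 2 of \cite{yang}. Their absolute error is therefore $O(e^{-2\alpha\Delta_*})$. Jordan blocks produce powers of the spacings, which those conditions omit. The grouping in (\ref{series}) matters. The coefficient of a single product (\ref{products}) may contain small divisors, but the sum $M_k^{[m]}$ obeys a bound which is free of them.

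\medskip
We prepare the proof with two lemmas about one equilibrium. Translate $b(\mu)$ to the origin, and group the eigenvalues by their real parts at $\mu=0$. The corresponding spectral projections are analytic in $\mu$. After a linear change of variables, which we suppress in the notation, the Jacobian is
\[
A=R+B(\mu),\qquad R=\mathrm{diag}(R_1,\dots,R_n).
\]
Here the $R_j$ are the real parts of the eigenvalues at $\mu=0$, the matrix $B(\mu)$ commutes with $R$, and $B(0)$ has imaginary spectrum. Put $\delta=(\rho-\alpha)/5$. The vector monomial $z^\gamma e_j$ has \emph{weight} $w=\sum_i\gamma_iR_i-R_j$. We call it \emph{nearly resonant} if
\begin{equation}\label{near}
|w|\le\delta\,(|\gamma|-1).
\end{equation}
Below, $C$ and $c_0$ denote large and small positive constants whose values may change.

\begin{lemma}
There is a real-analytic change of variables $\Phi=z+h(z,\mu)$, with $h=O(|z|^2)$, which transforms (\ref{ode}) into
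\begin{equation}\label{nf}
z'=Az+g(z,\mu),\qquad g=O(|z|^2),
\end{equation}
where $g$ contains only nearly resonant monomials. If $G$ is odd, then $g$ and $h$ are odd, and the cubic part of $g$ consists of the nearly resonant cubic terms of $G$.
\end{lemma}

Proof: Write $G=A\Phi+G_2(\Phi)$ and $\mathcal Lh=(\nabla h)Az-Ah$. We have to solve
\begin{equation}\label{conj}
\mathcal Lh+g=G_2(z+h)-(\nabla h)g .
\end{equation}
In each complexified eigenspace of $R$, choose a basis in which $B(0)$ has Jordan form with small off-diagonal entries. This does not affect the decomposition by weights. Use the norm $\|f\|=\sum|f_{\gamma j}|\varrho^{|\gamma|}$ on power series which start at degree two.

The operator $\mathcal L$ preserves degree and weight. The diagonal part of $A(0)$ contributes to $\mathcal L$ the multiplication of each monomial by a number with real part $w$. If the monomial has degree $d\ge2$ and violates (\ref{near}), this number has modulus at least $\delta d/2$. The rest of $A(\mu)$ contributes an operator of norm at most $\delta d/4$ in degree $d$, provided that $\mu$ and the off-diagonal entries are small. Thus $\mathcal L$ is invertible on the span of these monomials, and its inverse has norm at most $4/(\delta d)$.

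Given $f$, let $g$ be its nearly resonant part and let $h=\mathcal L^{-1}(f-g)$. Then
\[
\|g\|\le\|f\|,\qquad \|h\|\le C\|f\|,\qquad \|\partial_ih\|\le C\|f\|/\varrho .
\]
Eq.\ (\ref{conj}) becomes a fixed point equation for $f$. For a suitable $C_1$ and small $\varrho$, its right side maps the ball $\|f\|\le C_1\varrho^2$ into itself with Lipschitz constant $O(\varrho)$. The iteration from $f=0$ converges uniformly in $\mu$. It preserves reality, oddness and holomorphic dependence on $\mu$. The last assertion is the cubic part of (\ref{conj}). \done

Write $z=(s,u)$ for the stable and unstable components. A monomial in $s$ alone, occurring in an equation for $u$, has $|w|\ge\rho(|\gamma|+1)$ and is therefore absent from $g$. The same holds with $s$ and $u$ exchanged. Hence $u=0$ and $s=0$ are the local stable and unstable manifolds.

The boundary value problem $s(0)=p$, $u(T)=q$ for (\ref{nf}) is equivalent to
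\begin{equation}\label{bvp}
\begin{aligned}
s(t)&=e^{A_st}p+\int_0^te^{A_s(t-\tau)}g_s(z(\tau))\,d\tau,\\
u(t)&=e^{A_u(t-T)}q-\int_t^Te^{A_u(t-\tau)}g_u(z(\tau))\,d\tau .
\end{aligned}
\end{equation}
The kernels are bounded by $Ce^{-(\rho-\delta)|t-\tau|}$. So (\ref{bvp}) is a contraction on a small ball of bounded functions, uniformly in $T$. This holds both in the supremum norm and with the weight $e^{-\alpha t}+e^{-\alpha(T-t)}$. For $\zeta=(p,q)$ in a fixed complex polydisc $|\zeta|<\varrho_1\le\frac12$, there is thus a unique small solution. It is holomorphic in $\zeta$, and
\begin{equation}\label{decay}
|z(t)|\le C|\zeta|\,(e^{-\alpha t}+e^{-\alpha(T-t)}).
\end{equation}
Define the \emph{passage map} $D(T,\zeta)=(s(T),u(0))$. Let $D_d$ be its homogeneous part of degree $d$ in $\zeta$, and put
\[
D^{[m]}=D_{2m-2}+D_{2m-1}\qquad(m\ge1).
\]
Then $D=\sum_mD^{[m]}$ and $D^{[1]}=(e^{A_sT}p,\,e^{-A_uT}q)$.

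\begin{lemma}
The coefficients of the polynomial $D^{[m]}$ are entire in $T$ and holomorphic in $\mu$. They are linear combinations of functions $T^le^{-\nu T}$, where $l\le4nm$ and $\nu$ is a sum of at most $4m$ rates. Moreover,
\begin{equation}\label{key}
|D^{[m]}(T,\zeta)|\le(Ce^{-\alpha\re T})^m\qquad(|\zeta|\le1,\ \re T\ge1)
\end{equation}
if $|\im T|\le1$ and $|\mu|\le\mu_0$. When the rates are real at $\mu=0$, this also holds if $|\im T|\le4(\re T)^2$ and $|\mu|\le\mu_0|T|^{-n}$.
\end{lemma}

Proof: Eq.\ (\ref{bvp}) determines the homogeneous parts $z_d(t)$ of the solution recursively. They are entire in $(t,T)$ and holomorphic in $\mu$. We claim that $z_d$ is a sum of exponentials $e^{-\nu t-\nu'(T-t)}$ times polynomials in $(t,T)$ of degree at most $n(2d-1)$, where each of $\nu,\nu'$ is a sum of at most $2d-1$ rates. This is clear for $d=1$. A product of two or more lower terms of total degree $d$ satisfies these bounds with $2d-2$ in place of $2d-1$. Integration against a kernel with rate $\lambda$ raises the polynomial degree by at most $n$. Besides $(\nu,\nu')$, it produces only the pair $(\nu'+\lambda,\nu')$ or $(\nu,\nu+\lambda)$. The claim follows, and it gives the form of $D^{[m]}$.

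To prove (\ref{key}), first let $T=2L$ be real. Shift the interval to $[-L,L]$ and put $z=e^{Rt}y$. Then
\begin{equation}\label{y}
y'=By+\tilde g(t,y),\qquad (y_s(-L),y_u(L))=a:=\Theta\zeta,\qquad
\Theta=\mathrm{diag}(e^{-|R_j|L}),
\end{equation}
where $\tilde g$ is obtained from $g$ by multiplying each monomial by $e^{wt}$. With $Y(a)=(y_s(L),y_u(-L))$, we have the identity of Taylor series
\begin{equation}\label{factor}
D(T,\zeta)=\Theta\,Y(\Theta\zeta).
\end{equation}
We need two facts about $Y$.

First, $Y$ contains only nearly resonant monomials. Indeed, $e^{Bt}$ has weight zero, and both $w$ and $|\gamma|-1$ are additive when vector monomials are substituted into a vector monomial. Hence (\ref{near}) is preserved by the iteration of the integral equations for (\ref{y}).

Second, put $\Lambda=Ce^{\delta L}$. For small $\mu$ we have
\begin{equation}\label{Lambda}
2|L|\le\Lambda,\qquad \|e^{Bt}\|\le\Lambda\ \text{ on }[-2L,2L],\qquad
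|e^{wt}|\le\Lambda^{|\gamma|-1}\ \text{ on }[-L,L].
\end{equation}
Thus $\tilde g$ has Lipschitz constant $C\Lambda|y|$ while $\Lambda|y|$ is small, and the integral operator has norm at most $\Lambda^2$. The integral equations are a contraction on $|y|\le c_0\Lambda^{-3}$ for $|a|\le\frac12c_0\Lambda^{-4}$. By Cauchy's inequality, the Taylor coefficients of degree $d$ of $y(t)$, and so those of $Y$, are at most $(Ce^{4\delta L})^d$.

Now consider a monomial $\zeta^\gamma e_j$ of $D^{[m]}$, of degree $d=2m-2$ or $2m-1$. List the $d+1$ numbers $R_i$ (each $\gamma_i$ times) and $-R_j$. Their sum is $w$, and at least $m$ of them have the same sign. The sum of their moduli is therefore at least $2\rho m-|w|\ge2\rho m-\delta d$. By (\ref{factor}), the coefficient of this monomial is at most
\[
C^de^{-(2\rho m-5\delta d)L}\le C^{2m}e^{-(\rho-5\delta)mT}=C^{2m}e^{-\alpha mT}.
\]
There are at most $C^m$ such monomials, and (\ref{key}) follows.

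For complex $T$, integrate along the straight segment $[-L,L]$ and take $\Lambda=Ce^{\delta\re L}$. Only (\ref{Lambda}) has to be checked. Its first inequality holds in both domains, and its third holds because $w$ is real. The second is clear if $|\im T|\le1$. If the rates are real, then $B(0)$ is nilpotent, so $\|e^{tB(0)}\|\le C|T|^{n-1}$ for $|t|\le|T|$. Gronwall's inequality extends this bound to $|\mu|\le\mu_0|T|^{-n}$. Since $|T|$ grows at most polynomially with $\re T$, the second inequality holds here too. \done

Proof of Theorem 1: We first solve the problem across one wave. Choose $X$ so large that every wave satisfies $|z|<\varrho_1/2$, in the coordinates of Lemma 1, for $|x|\ge X$. In these coordinates,
\[
\Phi^{(k)}(X)=(p_k^0,0),\qquad \Phi^{(k)}(-X)=(0,q_k^0).
\]
For small $v\in\mathbb R^n$ and $J\in\mathcal Z_k$, let $\Phi_-$ and $\Phi_+$ solve (\ref{ode}) on $[-X,0]$ and $[0,X]$, with $\Phi_-(0)=\Phi^{(k)}(0)+v$ and $\Phi_+(0)=\Phi_-(0)+J$. We prescribe
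\begin{equation}\label{single}
s(\Phi_-(-X))=S,\qquad u(\Phi_+(X))=U,\qquad \mathrm{proj}_{\mathcal K_k}v=\theta_k .
\end{equation}
An element of the kernel of the linearization in $(v,J)$ has $v\in\mathcal E_k^-$, $v+J\in\mathcal E_k^+$ and $v\perp\mathcal K_k$. This forces $J=0$ and then $v=0$. The number of equations is
\[
(n-\dim\mathcal E_k^-)+(n-\dim\mathcal E_k^+)+\dim\mathcal K_k=n+\dim\mathcal Z_k,
\]
which is the number of unknowns. So (\ref{single}) has a unique small solution. It defines three analytic functions of $(S,U,\theta_k,\mu)$, namely $J_k=J$, $P_k=s(\Phi_+(X))$ and $Q_k=u(\Phi_-(-X))$. Only finitely many different functions occur. We omit the arguments $\theta_k$ and $\mu$.

Next we join the waves. In the gap $[x_k+X,x_{k+1}-X]$, let $S_k$ be the value of $s$ at the right end and $U_k$ the value of $u$ at the left end. Put $W_k=(S_k,U_k)$, and let $D_k^{[m]}$ refer to the passage map at $b_k$. The pieces fit together at all the points $x_k\pm X$ exactly when
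\begin{equation}\label{glue}
W_k=\sum_{m\ge1}\varepsilon^mD_k^{[m]}\big(\Delta_k-2X,\ P_k(S_{k-1},U_k),\ Q_{k+1}(S_k,U_{k+1})\big)
\end{equation}
holds with $\varepsilon=1$. We set $S=0$ to the left of a first wave and $U=0$ to the right of a last wave.

Take $\Delta_0\ge4X+1$, so that Lemma 2 applies in both cases of (iv). Let $\varepsilon$ be complex with $|\varepsilon|\le c_0e^{\alpha\Delta_*}$. On a fixed small complex ball in $\ell^\infty$, the right side of (\ref{glue}) and its Lipschitz constant are both $O(c_0)$, by (\ref{key}) and Cauchy's inequality. For small $c_0$, independent of the chain, there is a unique fixed point in this ball, and it is holomorphic in $\varepsilon$. Take $c_0e^{\alpha\Delta_0}\ge2$. Define $M_k$ as the value of $J_k(S_{k-1},U_k)$ at $\varepsilon=1$, and $M_k^{[m]}$ as its coefficient of $\varepsilon^m$. Cauchy's inequality in $\varepsilon$ gives (\ref{series}) and (iv).

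Compare powers of $\varepsilon$ in (\ref{glue}). By induction, the $m$-th coefficient of $W_k$ is a polynomial in the coefficients of the $D_j^{[i]}$ with $|j-k|<m$, and in each of its monomials the orders $i$ add up to $m$. The coefficients of this polynomial come from derivatives of the functions $P_j,Q_j$ at $S=U=0$, so they do not involve the spacings. Substitution into $J_k$, together with Lemma 2, proves (ii).

The fixed point at $\varepsilon=1$ gives a \emph{broken train}: a piecewise solution whose only discontinuities are the jumps $M_k$ at $x_k$. On any fixed interval about $x_k$ it is within $O(e^{-\alpha\Delta_0}+\mu_0)$ of the $k$-th wave. Outside long enough intervals of this kind, the broken train and the waves are both within $\eta/3$ of their equilibria, by (\ref{decay}). So it meets any given tolerance $\eta$ if $\Delta_0$ is large and $\mu_0$ is small. If all $M_k$ vanish, it is a train. Conversely, let a train be given, with $\eta$ small. Near $x_k$ it is the small solution of (\ref{single}), with $J=0$. In each gap it is the small solution of (\ref{bvp}). Beyond an end of the chain it stays near the equilibrium, and hence lies in the local stable or unstable manifold. Its values $W_k=O(\eta)$ thus solve (\ref{glue}), so it coincides with the broken train. This proves (i).

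Finally let $\theta=0$ and $\mu=0$, so that $J_k(0,0)=0$. In the tails, let $\psi=(I+\nabla h)^T\Psi$ be the adjoint solution in the coordinates $z$. Since $\Psi(0)\perp\mathcal E_k^\pm$, we have $\psi_s=0$ for $x\ge X$ and $\psi_u=0$ for $x\le-X$. The pairing of $\Psi$ with a solution of the linearized equation is constant. Therefore
\[
\langle\Psi(0),\nabla J_k(0,0)(S,U)\rangle=\langle\psi_u(X),U\rangle-\langle\psi_s(-X),S\rangle .
\]
Inserting $D^{[1]}$ gives (\ref{first}), with
\[
c_+^{(j)}=e^{-AX}(p_j^0,0),\qquad c_-^{(j)}=e^{AX}(0,q_j^0),\qquad d_\pm=e^{\pm A^TX}\psi(\pm X).
\]
We check (\ref{tails}) as $x\to\infty$; the other end is symmetric. On $u=0$, condition (\ref{near}) allows nonlinear terms in the equation for $s_i$ only if $|R_i|\ge2\rho-\delta$. Variable coefficients in the equation for an unstable component $\psi_i$ come from monomials $s^\gamma u_i$, $\gamma\ne0$, in $g_u$. These too require $R_i\ge2\rho-\delta$. In both cases the additional terms are $O(e^{-2(\rho-\delta)x})$. Variation of constants from $x=X$ shows that they contribute $O(xe^{-2(\rho-\delta)x})=O(e^{-2\alpha x})$. The corrections due to $h$ obey the same bound. This proves (iii). \done

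\subsection{Equally spaced trains with real eigenvalues}

Oscillating tails can give infinitely many isolated trains of the same two waves \cite{yang}. We now show that real eigenvalues cannot, whatever cancellations occur in (\ref{series}), and that the count stays bounded under perturbation.

\begin{theorem}
Assume H1 and H2. Consider a finite or periodic chain of non-degenerate waves whose rates are real at $\mu=0$. There are numbers $\Delta_1$ and $K_0$ with the following property. For every sufficiently small real $\mu$ at which the rates are real, the set
\[
\{\Delta\ge\Delta_1:\ \text{there is a train with all spacings equal to }\Delta\}
\]
either has at most $K_0$ elements or is the whole half-line. The second case occurs exactly on the common zero set of finitely many analytic functions of $\mu$, which are determined by finitely many terms of (\ref{series}).
\end{theorem}

The proof follows the planar strategy of combining Ilyashenko's quasi-analyticity argument \cite{ilyashenko} with an ideal of coefficients \cite{roussarie,mourtada}. Theorem 1 makes this possible in any dimension.

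\medskip
Proof: Let $f(\Delta,\mu)=\sum f_m$ be a scalar component of one of the $M_k$, with all spacings equal to $\Delta$. There are finitely many such functions, so it is enough to prove the alternative for the zeros of one of them.

We begin by truncating according to exponents. Let $\ell>0$ not be a sum of rates at $\mu=0$, and choose $m_0>\ell/\alpha$. By Theorem 1(ii), $\sum_{m\le m_0}f_m$ is annihilated by $\Pi(\partial_\Delta,\mu)$, where
\[
\Pi(\xi,\mu)=\prod_\nu(\xi+\nu(\mu))^{4nm_0+1}
\]
and $\nu$ runs over all sums of at most $4m_0$ rates. This polynomial is symmetric in the stable eigenvalues, and in the unstable eigenvalues, of each equilibrium. Hence it is holomorphic in $\mu$. Near $\mu=0$ it splits into two coprime monic factors, holomorphic in $\mu$, corresponding to $\re\nu<\ell$ and $\re\nu>\ell$. Call the first one $\Pi_\ell$. By B\'ezout's identity, the projection onto $\ker\Pi_\ell(\partial_\Delta,\mu)$ is a polynomial in $\partial_\Delta$ with holomorphic coefficients. Let $F_\ell$ be the projection of $\sum_{m\le m_0}f_m$. It does not depend on $m_0$, since the bound (\ref{series}) excludes exponents with $\re\nu<\alpha m$ from $f_m$. On a complex neighborhood $\mathcal V_\ell$ of $\mu=0$,
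\begin{equation}\label{trunc}
|f-F_\ell|\le C_\ell\,e^{-\ell\re\Delta}\qquad(\re\Delta\ge\Delta_0,\ |\im\Delta|\le1).
\end{equation}

Let $\mathcal I_\ell$ be the ideal of holomorphic germs at $\mu=0$ generated by $\partial_\Delta^jF_\ell(0,\mu)$, $0\le j<\deg\Pi_\ell$. Since $\Pi_\ell(\partial_\Delta,\mu)F_\ell=0$, it contains $\partial_\Delta^jF_\ell(\Delta,\cdot)$ for all $j$ and $\Delta$. For $\ell<\ell'$, the function $F_\ell$ is a projection of $F_{\ell'}$, so $\mathcal I_\ell\subset\mathcal I_{\ell'}$. The ring of germs is Noetherian, and these ideals are eventually equal to one ideal $\mathcal I$. Fix $\ell$ with $\mathcal I_\ell=\mathcal I$, and write
\[
F=F_\ell,\qquad K=\deg\Pi_\ell,\qquad \mathbf F=(F,\partial_\Delta F,\dots,\partial_\Delta^{K-1}F).
\]
We measure $\mathbf F$ in the maximum norm.

We claim that $f(\Delta,\cdot)\in\mathcal I$ for every $\Delta$ in the half-strip of (\ref{trunc}). Let $\chi$ be a finite linear combination of $\mu$-derivatives at $\mu=0$ which vanishes on $\mathcal I$. By Krull's intersection theorem, $\mathcal I$ is the common kernel of all such functionals. So it suffices to prove $\chi f=0$. Applying (\ref{trunc}) at all higher levels shows that $\chi f$ decays faster than any exponential on the real axis. By Theorem 1(iv)(b) and Cauchy's inequality in $\mu$,
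\[
\chi f=\chi f_0+O(|\Delta|^Ce^{-\alpha\re\Delta})
\]
is holomorphic and bounded in $\Omega=\{\re\Delta>\Delta_0,\ |\im\Delta|<(\re\Delta)^2\}$. The map $\xi\mapsto\Delta_0+\xi+3\sqrt{1+\xi}$ sends $\re\xi\ge0$ into $\Omega$. Let $\varphi(\xi)$ be the composition of $\chi f$ with it. For each $j>0$, the function $e^{j\xi}\varphi$ is of exponential type, and it is bounded on the imaginary axis and on the positive real axis. The Phragm\'en--Lindel\"of theorem, applied in the two quadrants and then in the half-plane, gives $|e^{j\xi}\varphi|\le\sup|\varphi|$. Letting $j\to\infty$, we get $\varphi=0$. This proves the claim.

The bounded holomorphic functions on $\mathcal V_\ell$ whose germs lie in $\mathcal I$ form a Banach space, because each $\chi$ is continuous. This space is the union of the closed, convex, symmetric sets
\[
\{v:\ |v(\mu)|\le i\,|\mathbf F(0,\mu)|\ \text{ for }|\mu|<1/i\},\qquad i\text{ a large integer}.
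\]
By Baire's theorem, one of them contains a ball about the origin. Apply this to $f(\Delta,\cdot)-F(\Delta,\cdot)$, and use (\ref{trunc}) and Cauchy's inequality in $\Delta$. For $\mu$ in a fixed neighborhood of zero and real $\Delta\ge\Delta_0+1$, we obtain
\begin{equation}\label{division}
|\partial_\Delta^j(f-F)|\le C\,|\mathbf F(0,\mu)|\,e^{-\ell\Delta}\qquad(0\le j<K).
\end{equation}

If $\mathbf F(0,\mu)=0$, then $F$ and $f$ vanish for all $\Delta$. Suppose that $\mathbf F(0,\mu)\ne0$. The vector $\mathbf F$ solves a linear system whose eigenvalues $-\nu$ satisfy $\re\nu\le\ell-2c_0$ for small $\mu$. Solving it backward gives
\[
|\mathbf F(0,\mu)|\le Ce^{(\ell-c_0)\Delta}|\mathbf F(\Delta,\mu)|.
\]
By (\ref{division}), there is $\Delta_1$, independent of $\mu$, such that
\begin{equation}\label{dominate}
|\partial_\Delta^j(f-F)|<|\mathbf F(\Delta,\mu)|\qquad(\Delta\ge\Delta_1,\ 0\le j<K).
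\end{equation}
Now let $\mu$ and the rates be real. Each function $\partial_\Delta^iF\pm\partial_\Delta^jF$ solves a real equation of order $K$ with constant coefficients and real characteristic roots. It is therefore identically zero or has at most $K-1$ real zeros. These zeros divide $[\Delta_1,\infty)$ into at most $K^3$ closed intervals, on each of which $|\mathbf F|=|\partial_\Delta^jF|$ for one fixed $j<K$. On such an interval $\partial_\Delta^jf\ne0$ by (\ref{dominate}), so $f$ has at most $j$ zeros there by Rolle's theorem. In total $f$ has fewer than $K^4$ zeros. \done

Remark: Theorem 2 covers all two-wave trains. For one solitary wave repeated periodically, it bounds the number of isolated periodic orbits which go once around the homoclinic loop. Resonances, orbit flips and inclination flips of any codimension are allowed. For $n\le3$ such a loop is automatically non-degenerate, since one invariant manifold of the saddle is a curve. There can be no bound on the total over all numbers of circuits, because homoclinic-doubling cascades occur with real eigenvalues \cite{hkn}.

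\section{Applications}

\subsection{Fourth-order systems}

Consider the system
\begin{equation}\label{fourth}
r_i''=\lambda_i^2r_i-\partial V/\partial r_i\quad(i=1,2),\qquad
H=\tfrac12\sum_i(r_i'^2-\lambda_i^2r_i^2)+V(r),
\end{equation}
where $\lambda_i>0$ and $V=O(|r|^4)$ is a polynomial. The energy $H$ is conserved. For a non-degenerate solitary wave, $\mathcal Z_k$ is spanned by $\nabla H(\Phi^{(k)}(0))$, and we regard $M_k$ as a scalar. The jump of $H$ at $x_k$ is then $M_k$ times a non-zero factor. Let $E_k$ be the energy of the broken train between $x_k$ and $x_{k+1}$. The energy is zero on the two outer half-lines. So for $N$ waves the exact matching conditions are
\begin{equation}\label{energy}
E_1=\dots=E_{N-1}=0 .
\end{equation}

Our first example shows that no fixed order of accuracy suffices for all systems.

\begin{proposition}
Let $\lambda_1=\lambda_2=1$ and $V=\frac14(r_1^4+r_2^4)+r_1^mr_2^m$, with $m\ge3$. For the chain $(\phi,0)$, $(0,\phi)$, where $\phi=\sqrt2\sech x$,
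\[
M_1=-\frac{m8^m}{\sqrt2}\,\Delta e^{-m\Delta}\,(1+o(1))\qquad(\Delta\to\infty).
\]
\end{proposition}

Proof: Both waves are non-degenerate, since the transverse linearized equation is $v''=v$. Put $x_1=0$ and $x_2=\Delta$. The broken train jumps only in $r_1$ at $x_1$, and only in $r_2$ at $x_2$. The function $H_1=\frac12r_1'^2-\frac12r_1^2+\frac14r_1^4$ vanishes at $\pm\infty$ and satisfies $H_1'=-(r_1^m)'r_2^m$ away from the jumps. Its only jump is $\sqrt2M_1(1+o(1))$. Hence
\begin{equation}\label{integral}
\sqrt2\,M_1(1+o(1))=\int_{-\infty}^\infty m\,r_1^{m-1}r_1'\,r_2^m\,dx .
\end{equation}
As $\Delta\to\infty$, $(r_1,r_1')$ tends uniformly to $(\phi,\phi')$. On each half-line, $r_1$ decays and solves an equation $r_1''=(1+O(|r_1|))r_1$. The maximum principle gives $|r_1|\le Ce^{-|x|/2}$, uniformly in $\Delta$. The Volterra equation for the decaying solution then gives
\[
r_1=e^{-|x|}\big(a_\pm+O(e^{-|x|/2})\big),\qquad
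r_1'=\mp e^{-|x|}\big(a_\pm+O(e^{-|x|/2})\big)\qquad(\pm x>0),
\]
where $a_\pm\to2\sqrt2$ as $\Delta\to\infty$. The same holds for $r_2$ about $x=\Delta$. The part of (\ref{integral}) over $[0,\Delta]$ is thus $-m8^m\Delta e^{-m\Delta}(1+o(1))$, and the rest is $O(e^{-m\Delta})$. \done

These two waves therefore form no widely separated train. Without the term $r_1^mr_2^m$, they form one at every large spacing. Both systems satisfy the assumptions of \cite{yang}, and in both (\ref{first}) vanishes identically. Their matching functions differ only by $O(\Delta e^{-m\Delta})$, and $m$ is arbitrary.

\subsection{Coupled nonlinear Schr\"odinger equations}

Real standing waves of the focusing equations satisfy
\begin{equation}\label{cnls}
r_1''-r_1+(r_1^2+\beta r_2^2)r_1=0,\qquad
r_2''-\omega^2r_2+(r_2^2+\beta r_1^2)r_2=0,
\end{equation}
with $\beta>0$. This is (\ref{fourth}) with $\lambda_1=1$, $\lambda_2=\omega$ and $V=\frac14(r_1^4+2\beta r_1^2r_2^2+r_2^4)$. We take $\mu=1-\omega$. At $\mu=0$ there are four single-hump vector solitons
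\begin{equation}\label{solitons}
r=\tfrac12c\,\sigma\sech x,\qquad \sigma\in\{1,-1\}^2,\qquad c^2=\frac8{1+\beta},
\end{equation}
with tails $c\sigma e^{-|x|}$. The linearized equation splits into two equations $v''-v+\Gamma\sech^2\!x\;v=0$, with $\Gamma=6$ and $\Gamma=2(3-\beta)/(1+\beta)$. A bounded solution exists only for $\Gamma=2,6,12,\dots$. The waves (\ref{solitons}) are therefore non-degenerate when $\beta\ne1$.

Their continuations have tail amplitudes $c_1(\omega)$ and $c_2(\omega)$ which are analytic and agree at $\omega=1$. The only spacing allowed by the first-order criterion of \cite{yang} is $\ln(\omega^2c_2^2/c_1^2)/(\omega-1)$. It stays bounded as $\omega\to1$, so that criterion predicts no widely separated train. Numerical work indicates that such trains exist \cite{haelterman,yang97}.

Several nearby problems have been treated. Shilnikov and Turaev \cite{st} and Bakrani \cite{bakrani} studied four loops with equal and unequal rates, respectively. They obtain multi-pulse waves by assuming an additional super-homoclinic orbit. Other bifurcations to multi-pulse waves appear in \cite{yew,cy}, and \cite{bakrani} reviews further work. The case $\beta=3$ is equivalent to a linearly coupled system of the kind studied in \cite{acr}. An interaction of size $\Delta e^{-2\Delta}$, which is decisive below, also occurs in the time-dependent problem \cite{mn}.

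\begin{theorem}
Let $\beta>0$, $\beta\ne1,3$, and put $\kappa=8(3-\beta)/(1+\beta)$. There are constants $\eta,\Delta_0,\mu_0,C$ such that the following holds for every $N\ge2$. Consider trains of $N$ of the waves (\ref{solitons}), with tolerance $\eta$ and spacings at least $\Delta_0$.

For $\omega=1$ there are none. For $0<|1-\omega|\le\mu_0$ there are exactly four, and they are related by the symmetries $r_i\mapsto-r_i$. If $(3-\beta)(1-\omega)>0$, the pulses of $r_1$ have one sign and those of $r_2$ alternate. If $(3-\beta)(1-\omega)<0$, the roles are exchanged. All spacings satisfy
\begin{equation}\label{spacing}
\left|\Delta_k-\ln\Big|\frac{\kappa}{1-\omega}\Big|\right|\le\frac{C}{\big|\ln|1-\omega|\big|}.
\end{equation}
\end{theorem}

Proof: We first compute the energy of one passage to second order. Here $\rho=1$, and we take $\delta=1/100$. Put $r_i=s_i+u_i$ and $r_i'=\lambda_i(u_i-s_i)$. Then
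\[
s_i'=-\lambda_is_i+\frac{\partial_iV(s+u)}{2\lambda_i},\qquad
u_i'=\lambda_iu_i-\frac{\partial_iV(s+u)}{2\lambda_i}.
\]
The part of $V(s+u)$ of degree two in each of $s$ and $u$ is
\[
V_{22}(s,u)=\tfrac32(s_1^2u_1^2+s_2^2u_2^2)+\tfrac\beta2(s_1^2u_2^2+s_2^2u_1^2+4s_1s_2u_1u_2).
\]
The system is odd, and its nearly resonant cubic monomials are those of weight zero. In the coordinates of Lemma 1, the cubic part of $g$ is therefore $\frac12(\nabla_uV_{22},-\nabla_sV_{22})+O(|\mu||z|^3)$, and
\[
H=-2\sum_i\lambda_i^2s_iu_i+O(|z|^4).
\]

We evaluate $H$ at the midpoint of the passage, where $z=y(0)$. In (\ref{y}) we now have $a=e^{-L}(p,q)$ and $B=O(\mu)$, so $\|e^{Bt}-I\|\le C|\mu|\Lambda^2$. The linear part of $y(0)$ has the components $p_ie^{-\lambda_iL}$ and $q_ie^{-\lambda_iL}$, and it equals $a+O(|\mu|\Lambda^2e^{-L})$. One iteration of the integral equations gives the cubic part
\[
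\tfrac12L\,(\nabla_uV_{22},\nabla_sV_{22})(a)+O(|\mu|e^{-2L}).
\]
The remaining terms have degree five or more. By the coefficient bound in the proof of Lemma 2, they add up to $O(e^{-4L})$. Using Euler's identity for $V_{22}$, we find that the energy is
\begin{equation}\label{passage}
E=-2\sum_i\lambda_i^2p_iq_ie^{-\lambda_iT}-2Te^{-2T}V_{22}(p,q)+O(e^{-2T}+|\mu|e^{-T}).
\end{equation}
This also holds for $|\im T|\le1$, with $\re T$ in the error term.

Now take any chain of $N$ waves, with sign vectors $\sigma^{(k)}$. Put
\[
\epsilon_*=|\mu|+e^{-\Delta_*}+e^{-\omega\Delta_*}.
\]
Since $D=D^{[1]}+O(e^{-2\alpha T})$, all the $W_j$ are $O(\epsilon_*)$. So in the $k$-th gap,
\[
T=\Delta_k-2X,\qquad p=ce^{-X}\sigma^{(k)}+O(\epsilon_*),\qquad q=ce^{-X}\sigma^{(k+1)}+O(\epsilon_*).
\]
Write $\tau_i=\sigma_i^{(k)}\sigma_i^{(k+1)}$. Eq.\ (\ref{passage}) becomes
\begin{equation}\label{Ek}
-\frac{e^{\Delta_k}E_k}{2c^2}=\tau_1+\tau_2e^{\mu\Delta_k}\big(1+O(\epsilon_*)\big)
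+c^2V_{22}(\sigma^{(k)},\sigma^{(k+1)})\,\Delta_ke^{-\Delta_k}+O(\epsilon_*).
\end{equation}
The constants do not depend on $k$ or $N$.

Suppose that a train exists, so that (\ref{energy}) holds. If $\tau_1=\tau_2$, the right side of (\ref{Ek}) cannot vanish for large $\Delta_0$ and small $\mu_0$. Hence $\tau_1=-\tau_2$ in every gap, and then $c^2V_{22}=c^2(3-\beta)=\kappa$. Solving for $e^{\mu\Delta_k}$ and taking logarithms, we get
\[
\Delta_k\,(\mu+\tau_2\kappa e^{-\Delta_k})=O(\epsilon_*).
\]
In particular $|\mu|\Delta_*$ is bounded, so $e^{-\omega\Delta_*}\le Ce^{-\Delta_*}$. Thus
\begin{equation}\label{balance}
|\mu+\tau_2\kappa e^{-\Delta_k}|\le C\,(|\mu|+e^{-\Delta_*})/\Delta_k .
\end{equation}
Apply this to the shortest gap. Since $\kappa\ne0$ and $\Delta_0$ is large, it gives $e^{-\Delta_*}\le C|\mu|$. This rules out $\mu=0$. For $\mu\ne0$, the right side of (\ref{balance}) is now at most $C|\mu|/\Delta_k$ in every gap. It follows that
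\begin{equation}\label{signs}
\tau_1=-\tau_2=\sgn(\kappa\mu)
\end{equation}
and $e^{-\Delta_k}=|\mu/\kappa|\,(1+O(1/\Delta_k))$. This proves the sign rule and (\ref{spacing}).

It remains to prove existence and uniqueness. The rule (\ref{signs}) leaves four chains, one for each choice of $\sigma^{(1)}$. Fix one of them. Put $\bar\Delta=\ln|\kappa/\mu|$ and $\Delta_k=\bar\Delta+t_k$, with complex $|t_k|<1$. Then $\epsilon_*=O(|\mu|)$. After division by $\tau_2\mu\Delta_k$, the right side of (\ref{Ek}) takes the form
\[
1-e^{-t_k}+\mathcal R_k(t),\qquad |\mathcal R_k(t)|\le C/\bar\Delta,
\]
where $\mathcal R_k$ is holomorphic, and real for real $t$. The matching conditions become $t_k=-\ln(1+\mathcal R_k(t))$. By Cauchy's inequality along complex lines, this map has Lipschitz constant $O(1/\bar\Delta)$ in the maximum norm on the real cube $|t_k|\le\frac12$, uniformly in $N$. For small $\mu_0$ it is a contraction of this cube, and so it has exactly one fixed point there. By (\ref{spacing}), every train has its spacings in this cube. Theorem 1(i) completes the proof. \done

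For $\beta=2$ and $\omega$ slightly below $1$, the theorem joins $(r_1,r_2)$ to $(r_1,-r_2)$. This is the pattern which was reported in \cite{yang}, at $\omega=0.99$, as an exception to the first-order criterion.

\section{Discussion}

For analytic systems, tail matching is the first step of a convergent procedure. Each further term is found from the single waves and the local passage maps by the recursion (\ref{glue}), and it reaches at most one more neighbor on each side. The higher terms can change the answer in either direction. In Proposition 1 they exclude trains which the first-order conditions allow. In Theorem 3 they produce trains of every length which those conditions exclude. No order is sufficient for all systems. For a given family with real eigenvalues, however, Theorem 2 shows that some finite order decides whether the equally spaced trains form a continuum or are bounded in number.

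Several questions remain. The bound in Theorem 2 is not effective, and the proof uses a single spacing variable. We have not proved finiteness for three or more waves with independent spacings. Theorem 3 leaves out the integrable case $\beta=1$, where the waves are degenerate, and the case $\beta=3$, where $\kappa$ vanishes. Theorem 1 applies to both, but we have not solved the resulting conditions. Finally, our results concern existence only, and the stability of the trains is not addressed.

\end{document}
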